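# The first eigenvalue of the Fricke–Macbeath surface from its 72 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Lee's theorem that the first positive Laplace eigenvalue of the Fricke–Macbeath surface has multiplicity 7 and lies in $[1.23,1.26]$. The proof restricts eigenfunctions to the vertices of the regular triangulation. It uses no trace formula, length spectrum or numerical integration. It also gives $\lambda_1<1.25$ and proves Lee's conjecture on the character of the eigenspace.

## 1. Introduction

Let $X$ be the Fricke–Macbeath surface with its metric of curvature $-1$. It has genus 7. It is the quotient of the hyperbolic plane by a torsion-free normal subgroup of the $(2,3,7)$ triangle group, with quotient group $G\cong \mathrm{SL}_2(\mathbb F_8)$ [Fr, Mac].

**Previous results.** Lee [Lee] proved that $\lambda_1(X)\in[1.23,1.26]$ with multiplicity 7. On numerical evidence, he conjectured which representation of $G$ the eigenspace carries. His proof, building on Fortier Bourque and Petri [FP1], applies the Selberg trace formula to five test functions, four of which have between 15 and 20 tuned coefficients. It needs Vogeler's computed length spectrum [Vog], integration in interval arithmetic, computer root counts, and a lemma from [FP2] excluding one-dimensional representations.

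Fortier Bourque, Gruda-Mediavilla, Petri and Pineault [FGPP] later treated other surfaces with the twisted trace formula, also by computer. Ros [Ros] excludes invariant first eigenfunctions for all invariant conformal metrics on Hurwitz surfaces. I know of no other proof of Lee's theorem.

**Theorem.** *The first positive eigenvalue of $X$ has multiplicity $7$, and*
$$1.23<\lambda_1<1.25.$$
*The eigenspace is the irreducible representation of $G$ with the character $\chi$ defined in Section 2.*

**What is new.** The main contribution is the proof, which has three steps.

1. A first eigenfunction is controlled by its values at the 72 vertices of the triangulation.
2. An eigenfunction invariant under the rotation of order 7 about a vertex is almost radial near that vertex. This identifies the first eigenspace with an eigenspace of the graph.
3. Two exact linear relations in the graph eigenspace then bound $\lambda_1$ from both sides.

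We use only the description of $X$ above, the character table of $G$, and textbook facts. The numerical work consists of values of elementary functions and nine evaluations of one alternating series, up to degree 10. A pocket calculator suffices. The smaller interval and the identification of the character are by-products.

The gradient estimate in Lemma 4 follows Li and Yau [LY]. Matching Fourier expansions about points is the idea of the method of particular solutions [FHM], applied numerically to hyperbolic surfaces in [SU].

Throughout, $\lambda=\lambda_1(X)$, and $E$ is the space of real solutions of $\Delta f+\lambda f=0$ on $X$, where $\Delta=\operatorname{div}\operatorname{grad}$.

## 2. The graph

The surface $X$ is tiled by 168 equilateral triangles with angles $2\pi/7$ and area $\pi/7$. The group $G$ acts simply transitively on the oriented edges. Let $V$ be the set of 72 vertices and $A$ the adjacency operator on $\mathbb R^V$. For $y\in\mathbb R^V$,
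$$\sum_{\text{edges }vw}(y_v-y_w)^2=\langle(7-A)y,y\rangle,\qquad 
\sum_{\text{faces }vwz}(y_v+y_w+y_z)^2=\langle(7+2A)y,y\rangle. \tag{1}$$

Fix an edge with endpoints $o,n_0$ and midpoint $p$. Let $b$ be the rotation by $2\pi/7$ about $o$, and $t$ the half-turn about $p$. Then
$$b^7=t^2=(bt)^3=1,\qquad tbt=b^{-1}tb^{-1}.$$
The neighbours of $o$ are $n_j=b^jn_0$, for $j$ modulo 7. We have $to=n_0$ and $tn_1=n_{-1}$.

### Characters

Put $\tau=\operatorname{tr}b\in\mathbb F_8$. Since $b$ has order 7, $\tau^3=\tau^2+1$. A nonidentity element of $G$ is determined up to conjugacy by its trace $s$. We write $\xi[s]$ for the value of a character $\xi$ on this class.

The nontrivial irreducible characters are as follows [Atl, p. 6]. Here $\{z\}=z+z^{-1}$, and $\zeta,\varepsilon\ne1$ are complex numbers with $\zeta^7=\varepsilon^9=1$, each taken up to inversion.

| degree | $s=0$ | $s=1$ | $s=\tau,\tau^2,\tau^4$ | $s=\tau^3,\tau^6,\tau^5$ |
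|---|---|---|---|---|
| 8 | $0$ | $-1$ | $1$ | $-1$ |
| 9 | $1$ | $0$ | $\{\zeta\},\{\zeta^2\},\{\zeta^4\}$ | $0$ |
| 7 | $-1$ | $-\{\varepsilon^3\}$ | $0$ | $-\{\varepsilon\},-\{\varepsilon^2\},-\{\varepsilon^4\}$ |

The four trace columns correspond to elements of order 2, 3, 7 and 9. All characters are real.

Let $\eta=2\cos(\pi/9)$, so that $\eta^3=3\eta+1$. Let $\chi$ be the character of degree 7 with $\varepsilon=e^{8\pi i/9}$. Thus
$$\chi[1]=1,\qquad \chi[\tau^3]=\eta,\qquad \chi[\tau^5]=\eta^2-\eta-2.$$
Set
$$\mu=1+2\eta=4.75877\ldots,\qquad \alpha=\eta-1=0.87938\ldots,\qquad \beta=2+\eta-\eta^2=0.34729\ldots$$

Suppose $g$ is conjugate to $b$, and put $s=\operatorname{tr}(gt)$. Since $g+g^{-1}=\tau I$, the traces of $g^jt$ for $j=0,\pm1,\pm2,\pm3$ are $0,s,\tau s,\tau^3s$. Hence
$$\sum_{j\bmod 7}\xi(g^jt)=\xi[0]+2\bigl(\xi[s]+\xi[\tau s]+\xi[\tau^3s]\bigr). \tag{2}$$

**Lemma 1.** *The $\chi$-isotypic component $W$ of $\mathbb R^V$ is irreducible of dimension $7$, and $A=\mu$ on $W$. On every other nontrivial isotypic component, the eigenvalues of $A$ are less than $7/2$.*

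*Proof.* We have $V=G/\langle b\rangle$. For an irreducible representation $\varrho$ with character $\xi$, the isotypic component of $\mathbb C^V$ is spanned by the functions $go\mapsto\ell(\varrho(g)e)$, where $e$ is fixed by $b$ and $\ell$ is a linear form. The operator $A$ acts by $e\mapsto\sum_j\varrho(b^jt)e$. The trace of this map on the $b$-fixed vectors is the sum (2) with $g=b$ and $s=1$.

By the table, the $b$-fixed space has dimension 1 in degrees 7 and 9, and dimension 2 in degree 8. We obtain the following eigenvalues.

- Degree 7 gives $\mu$ (for $\chi$), $1-4\cos(2\pi/9)$, $1-4\cos(4\pi/9)$ and $-3$.
- Degree 9 gives $1+2\{\zeta\}\le1+4\cos(2\pi/7)<7/2$.
- Degree 8 gives two eigenvalues with sum $-2$. Both are at least $-7/2$ by (1), so both are at most $3/2$. ∎

Define
$$K(v,w)=\sum_{g:\,gv=w}\chi(g).$$
By the character projection formula, $K/72$ is the matrix of the orthogonal projection onto $W$. In particular, $K$ is symmetric and $G$-invariant, and $K(v,v)=7$.

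Consider three $t$-invariant lists of vertices around $p$:
$$S_0=(o,n_0),\qquad S_1=(n_1,n_{-1}),\qquad S_2=(n_2,n_{-2},tn_2,tn_{-2}).$$
Put $k_i=\sum_{w\in S_i}K(\cdot,w)\in W$.

**Lemma 2.** $k_2=\alpha k_0+\beta k_1$.

*Proof.* The stabilizer of $n_j$ is generated by $g_j=b^j(tbt)b^{-j}=b^{j-1}tb^{-j-1}$. We have
$$\operatorname{tr}(g_0t)=1,\qquad \operatorname{tr}(g_1t)=\operatorname{tr}(b^{-2})=\tau^2,\qquad \operatorname{tr}(g_{\pm2}t)=\operatorname{tr}(tbt\,b^{-3})=\operatorname{tr}(b^2t)=\tau.$$
Formula (2) now computes $K(n_j,tn_j)$:
$$K(n_0,o)=\mu,\qquad K(n_1,n_{-1})=\nu:=2\eta^2-5,\qquad K(n_{\pm2},tn_{\pm2})=-1.$$
The eigenvalue equation for $K(n_0,\cdot)$ at $o$ reads $7+2\mu+2\nu+2K(n_0,n_3)=\mu^2$. Hence $K(n_0,n_3)=1$.

So $K$ equals $\mu$, $\nu$ or $1$ on two vertices that are one, two or three steps apart around a common neighbour. Also, $n_2,o,n_0,tn_{-2}$ are consecutive around $n_1$, so $K(n_2,tn_{-2})=K(n_{-2},tn_2)=1$. This gives the following values.

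| $v$ | $k_0(v)$ | $k_1(v)$ | $k_2(v)$ |
|---|---|---|---|
| $o$ | $7+\mu$ | $2\mu$ | $2\mu+2\nu$ |
| $n_1$ | $2\mu$ | $7+\nu$ | $2\mu+2$ |
| $n_{\pm2}$ | $\mu+\nu$ | $\mu+1$ | $7+1+1-1$ |

Using $\eta^3=3\eta+1$, we find that $k_2$ and $\alpha k_0+\beta k_1$ agree in each row. Their common values are $4\eta^2+4\eta-8$, $4\eta+4$ and $8$. By $t$-invariance they agree on all three lists.

Their difference is $K\sigma$ for a vector $\sigma$ supported on these lists. Thus $\langle K\sigma,\sigma\rangle=0$. Since $K/72$ is an orthogonal projection, $K\sigma=0$. ∎

## 3. Restriction to the vertices

**Lemma 3.** $\lambda<1.58$.

*Proof.* Map a face conformally onto a Euclidean equilateral triangle, vertices to vertices. Let $\ell_1,\ell_2,\ell_3$ be the pullbacks of the barycentric coordinates. By uniqueness of the conformal map, the six isometries of the face permute the $\ell_i$. In particular, each $\ell_i$ has mean $1/3$ with respect to hyperbolic area.

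Take a unit vector $y\in W$. On each face $v_1v_2v_3$, put $f=\sum y_{v_i}\ell_i$. By the same symmetry these definitions agree along the edges. Since $\sum_v y_v=0$, we have $\int_Xf=0$.

An affine function with vertex values $y_1,y_2,y_3$ on a Euclidean equilateral triangle has Dirichlet energy $\frac1{2\sqrt3}\sum_{i<j}(y_i-y_j)^2$. Conformal invariance of the energy, Cauchy–Schwarz on each face, and (1) give
$$\int_X|\nabla f|^2=\frac{7-\mu}{\sqrt3},\qquad \int_Xf^2\ge\frac\pi7\cdot\frac{7+2\mu}{9}.$$
As $\mu>4.75$, the Rayleigh quotient of $f$ is less than $\dfrac{63\cdot2.25}{\sqrt3\,\pi\cdot16.5}<1.58$. ∎

**Lemma 4.** *Every $f\in E$ satisfies $\max_X|f|\le\max_V|f|/\cos1$. No nonzero $f\in E$ is $G$-invariant.*

*Proof.* Normalize $f$ so that $\max|f|=f(z_0)=1$. Put $C=2.58>\lambda+1$ and $Q=|\nabla f|^2+Cf^2$.

Suppose that $\nabla f\neq0$ at a maximum point of $Q$. There $\nabla Q=0$, so $\nabla f$ is an eigenvector of $\operatorname{Hess}f$ with eigenvalue $-Cf$. Bochner's formula gives
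$$\tfrac12\Delta Q=|\operatorname{Hess}f|^2+(C-\lambda-1)|\nabla f|^2-C\lambda f^2
\ge(C-\lambda-1)|\nabla f|^2+C(C-\lambda)f^2>0.$$
This is impossible at a maximum. Hence $Q\le C$, that is, $|\nabla f|^2\le C(1-f^2)$. So $\arccos f$ is $\sqrt C$-Lipschitz.

Consider the triangle formed by $o$ and the centres of the two faces containing the edge $on_0$. Its $G$-translates cover $X$. Its angles are $2\pi/7,\pi/3,\pi/3$. Its diameter is the length of its longest side,
$$\operatorname{arcosh}\bigl(\cot(\pi/7)\cot(\pi/3)\bigr)<0.621.$$
Thus every $G$-orbit has a point within $0.621$ of $z_0$. Since $0.621\sqrt{2.58}<1$, we have $f>\cos1$ at that point.

Taking the orbit $V$ proves the first claim. An invariant $f$ would be positive everywhere, contradicting $\int_Xf=0$. ∎

In particular, restriction $E\to\mathbb R^V$ is injective.

## 4. Expansion about a vertex

Lift functions to the hyperbolic plane. Use polar coordinates $(r,\theta)$ about $o$, with $\theta=0$ along $on_0$, and put $x=\sinh^2(r/2)$.

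Separation of variables shows that the $m$-th Fourier coefficient of an eigenfunction is a multiple of
$$R_m(r)=\tanh^m(r/2)\,F_m(x).$$
Here $F_m$ is the solution, regular at $0$ with $F_m(0)=1$, of the hypergeometric equation
$$L_mF:=x(1+x)F''+(m+1+2x)F'+\lambda F=0.$$

**Sturm comparison.** *If $Y$ is smooth and positive on $[0,x_0]$ and $L_mY\le0$, then $F_m/Y$ is nondecreasing and $0<F_m\le1$ on $[0,x_0]$.*

Indeed, with $N=x^{m+1}(1+x)^{1-m}$,
$$\bigl(N(F_m'Y-F_mY')\bigr)'=-\frac{NF_m\,L_mY}{x(1+x)},\qquad (NF_m')'=-\frac{\lambda NF_m}{x(1+x)}.$$
Since $N(0)=0$, the first identity shows that $F_m/Y$ is nondecreasing as long as $F_m>0$. So $F_m$ stays positive. The second identity then shows that $F_m$ decreases.

Write $\varphi_\lambda=R_0$, and define $\varphi_\kappa$ in the same way for any parameter $0<\kappa\le1.6$. For $x<1$ the equation gives
$$\varphi_\kappa(r)=\sum_{k\ge0}(-1)^ka_kx^k,\qquad a_0=1,\qquad a_{k+1}=\frac{k^2+k+\kappa}{(k+1)^2}\,a_k. \tag{3}$$
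For $x\le0.54$ the terms decrease in absolute value. So $\varphi_\kappa$ is positive there and lies between any two consecutive partial sums. On this range, Sturm comparison with parameter $\kappa$ and $Y=\varphi_{\kappa'}$ gives
$$\kappa\le\kappa'\le1.6\quad\Longrightarrow\quad \varphi_\kappa/\varphi_{\kappa'}\ \text{ is at least 1 and nondecreasing in } r. \tag{4}$$

**Lemma 5.** *Let $u\in E$ be $b$-invariant, with $u(o)=\max_V|u|=1$. Then*
$$U(r,\theta):=\frac{u(r,\theta)+u(r,-\theta)}2=\varphi_\lambda(r)+\sum_{k\ge1}c_kR_{7k}(r)\cos7k\theta,$$
*where $|c_1|\le12$ and $|c_k|\le15$ for all $k$. For $x\le7/2$ and $q=\tanh^7(r/2)$,*
$$0<R_{7k}(r)\le q^k,\qquad R_7(r)\ge(1-x/5)\,q.$$

*Proof.* The form of the expansion follows from $b$-invariance. Let $m=7k$, $\gamma=1.6/(m+1)$ and $Y=e^{-\gamma x}$. On $[0,m/2]$,
$$L_mY=\bigl(\lambda-1.6+\gamma x((1+x)\gamma-2)\bigr)Y\le0.$$
Therefore $e^{-\gamma x}\le F_m\le1$ on this interval. This gives the bounds on $R_{7k}$.

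On the circle $x=m/2$ we get
$$R_m\ge(1+2/m)^{-m/2}e^{-0.8m/(m+1)}.$$
The right side exceeds $0.2$ for $m=7$, and it always exceeds $e^{-1.8}>0.16$. The Fourier coefficient formula on that circle and Lemma 4 give
$$|c_k|R_m\le\frac4\pi\max_X|u|\le\frac4{\pi\cos1}<2.4.$$
The bounds on $c_k$ follow. ∎

### Numerical values

Let $d$ be the edge length, so that $\cosh(d/2)=1/(2\sin(\pi/7))$. In the hyperbolic plane, let $\rho_j$ be the distance from $n_j$ to $p$. Let $\omega$ be the angle at $n_2$ in the triangle $on_2p$. It is acute, because the angle at $o$ is $4\pi/7$. The laws of cosines and sines give
$$\cosh\rho_j=\cosh d\cosh\frac d2-\sinh d\sinh\frac d2\cos\frac{2\pi j}7,\qquad 
\sin\omega=\frac{\sinh(d/2)\sin(4\pi/7)}{\sinh\rho_2}.$$
Thus $\omega=0.31183\ldots$, and
$$-0.575<\cos7\omega<-0.574,\qquad |\cos14\omega|<0.342. \tag{5}$$

In the following table, $x$ and $q$ are rounded to six decimals. Each interval contains the partial sums of (3) of degrees 9 and 10, and hence the exact value.

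| $r$ | $x$ | $q$ | $\varphi_{1.23}(r)$ | $\varphi_{1.25}(r)$ |
|---|---|---|---|---|
| $\rho_0$ | 0.076191 | 0.000094 | [0.9117, 0.9118] | [0.9103, 0.9104] |
| $\rho_1$ | 0.218499 | 0.002442 | [0.7716, 0.7717] | [0.7681, 0.7682] |
| $\rho_2$ | 0.538261 | 0.025344 | [0.5389, 0.5396] | [0.5324, 0.5332] |
| $d$ | 0.327985 | 0.007487 | [0.6812, 0.6813] | [0.6765, 0.6766] |

The partial sum of degree 5 also gives $\varphi_{1.6}(d)>0.595$.

At $r=d$ we have $q<0.0075$ and $15q^2/(1-q)<0.0009$. So every $u$ as in Lemma 5 satisfies
$$\bigl|u(n_0)-\varphi_\lambda(d)-c_1R_7(d)\bigr|<0.0009,\qquad 0<R_7(d)<0.0075. \tag{6}$$

## 5. Proof of the theorem

### The multiplicity

Let $E'$ be an irreducible real $G$-submodule of $E$. By Lemma 4, $E'|_V$ is a nontrivial irreducible submodule of $\mathbb R^V$. It lies in a single isotypic component.

Let $P$ be the orthogonal projection onto $E'|_V$. Since $P$ commutes with $G$, its diagonal entries are equal and positive. Cauchy–Schwarz gives $|P(v,o)|\le P(o,o)$. So the function $u\in E'$ with vertex values
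$$u(v)=P(v,o)/P(o,o)$$
satisfies the hypotheses of Lemma 5.

The operator $AP$ also has constant diagonal. By (4) and (6),
$$\frac{\operatorname{tr}(AP)}{\operatorname{tr}P}=(Au)(o)=7u(n_0)>7\,(0.595-12\cdot0.0075-0.0009)>\frac72.$$
The left side is the average of $\langle Ay,y\rangle$ over an orthonormal basis of $E'|_V$. Lemma 1 therefore forces $E'|_V=W$.

This holds for every irreducible summand of $E$, and restriction is injective. Hence **restriction is an isomorphism from $E$ onto $W$**. So $E$ has dimension 7 and character $\chi$.

### Two relations

We now have $u|_V=K(\cdot,o)/7$. In particular $u(n_0)=\mu/7=0.67982\ldots$, and (6) becomes
$$\bigl|\varphi_\lambda(d)-\mu/7+c_1R_7(d)\bigr|<0.0009. \tag{7}$$

For $v=go$, put $u_v=u\circ g^{-1}$. This is the element of $E$ with vertex values $K(\cdot,v)/7$. By injectivity, the relation of Lemma 2 holds on all of $X$:
$$\sum_{v\in S_2}u_v=\alpha\sum_{v\in S_0}u_v+\beta\sum_{v\in S_1}u_v.$$

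Evaluate this at $p$. Since $t$ fixes $p$, we have $u_{tv}(p)=u_v(p)$. In polar coordinates about $v$, with any edge as axis, $u_v$ is the same function $u(r,\theta)$. The point $p$ has coordinates $(\rho_0,0)$ about $n_0$, and $(\rho_1,\pm\pi/7)$ about $n_1$. About $n_2$ and $n_{-2}$ it has coordinates $(\rho_2,\omega)$ and $(\rho_2,-\omega)$, in some order. Therefore
$$2U(\rho_2,\omega)=\alpha\,U(\rho_0,0)+\beta\,U(\rho_1,\pi/7).$$

Insert the expansion of Lemma 5, and define
$$D(\kappa)=2\varphi_\kappa(\rho_2)-\alpha\varphi_\kappa(\rho_0)-\beta\varphi_\kappa(\rho_1),$$
$$B=-2\cos(7\omega)R_7(\rho_2)+\alpha R_7(\rho_0)-\beta R_7(\rho_1).$$
Let $q_j$ be the value of $q$ at $\rho_j$. Bounding the terms with $k\ge2$, using (5) and $0<\alpha,\beta<1$, gives
$$|D(\lambda)-Bc_1|\le15\left(0.684\,q_2^2+\frac{2q_2^3}{1-q_2}+\frac{q_0^2}{1-q_0}+\frac{q_1^2}{1-q_1}\right)<0.0073. \tag{8}$$
Lemma 5 and (5) also give
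$$B>1.148\cdot0.892\cdot0.0253-0.35\cdot0.0025>0.025.$$

### The interval

From the table,
$$D(1.23)>1.0778-0.8794\cdot0.9118-0.3473\cdot0.7717>0.0079,$$
$$D(1.25)<1.0664-0.8793\cdot0.9103-0.3472\cdot0.7681<0.$$
Since $\rho_0,\rho_1<\rho_2$ and $\alpha,\beta>0$, (4) implies
$$D(\kappa)\ge\frac{\varphi_\kappa(\rho_2)}{\varphi_{\kappa'}(\rho_2)}\,D(\kappa')\qquad\text{for }\kappa\le\kappa'\le1.6, \tag{9}$$
and the fraction is at least 1.

*Suppose $\lambda\le1.23$.* By (4), $\varphi_\lambda(d)-\mu/7>0.0013$. So (7) gives $c_1<0$. By (9), $D(\lambda)>0.0079$. So (8) gives $c_1>0$, a contradiction.

*Suppose $\lambda\ge1.25$.* By (4), $\varphi_\lambda(d)-\mu/7<-0.0032$. So (7) gives $c_1>0.0023/0.0075>0.3$. By (9), $D(\lambda)<0$. So (8) gives $c_1<0.0073/0.025<0.3$, a contradiction.

Hence $1.23<\lambda<1.25$, and the theorem is proved. ∎

## 6. Lee's conjecture

Lee [Lee, §5] conjectured that the character of $E$ is the one he calls $\chi_5$. His generators are $b$ and $a=tb^{-1}$. In his table, $\chi_5$ is the unique irreducible character taking the value $2\cos(\pi/9)$ on the element
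$$ab^2(b^2a^2)^2b=tb^4tb^3tb.$$
Using $tbt=b^{-1}tb^{-1}$ and $b^2=\tau b+I$, the trace of this element is
$$\operatorname{tr}(tb^3tb^2)=\tau\operatorname{tr}(tbt\,b^3)+\operatorname{tr}(b^3)=\tau+\tau^4=\tau^3.$$
Since $\chi[\tau^3]=2\cos(\pi/9)$, we have $\chi=\chi_5$. This proves the conjecture.
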